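\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\per}{\mathrm{per}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}

\begin{document}

\title{Symmetric deformations of periodic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

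\begin{abstract} Enomoto has disproved the periodicity conjecture by deforming a symmetric periodic algebra into algebras that are not symmetric. We show that in characteristic zero periodicity cannot be lost in a symmetric family with a fixed number of vertices, provided the initial algebra is a hypersurface. This condition involves no grading and no restriction on the period or the representation type. It holds for endomorphism algebras of $d$-cluster tilting objects in smooth and proper $\Z/d$-graded categories ($d$ even), for positively graded periodic algebras and for periodic trivial extensions. We also show that these symmetric deformations are unobstructed. The proof extends cyclic cocycles from the algebra to its cluster category, using a Hodge--de Rham degeneration theorem that we obtain from complex $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this article is whether a symmetric algebra whose simple modules are periodic must be periodic as a bimodule. Let $A$ be an indecomposable finite-dimensional algebra over an algebraically closed field $k$. It is called {\it periodic} if $\Omega^n_{A^e}(A) \cong A$ for some $n \geq 1$. Green, Snashall and Solberg showed that if all simple $A$-modules are periodic, then $\Omega^n_{A^e}(A) \cong {}_1A_\sigma$ for some $n$ and some automorphism $\sigma$ \cite{GSS}. The periodicity conjecture of Erdmann and Skowro\'nski predicted that such an algebra is periodic. Dugas proved this for algebras of finite representation type \cite{Dug}, and Erdmann and Skowro\'nski proved it for blocks of group algebras \cite{ES}. For trivial extensions, Chan, Darp\"o, Iyama and Marczinzik translated it into a question on fractionally Calabi--Yau algebras \cite{CDIM}.

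The conjecture has now been disproved by Enomoto \cite{Eno}. He starts from a symmetric periodic algebra $\Lambda(1)$ and deforms its relations to obtain a family $\Lambda(q)$. The simple modules stay periodic, but the algebra is not periodic when $q$ has infinite order. His relations show that $\Lambda(q)$ is not symmetric for $q \neq 1$, so the conjecture for symmetric algebras is not affected. Periodicity of the simple modules is an open condition in a family with fixed vertices, and so the first place to look for a symmetric counterexample is among the symmetric deformations of periodic algebras.

We rule this out, in characteristic zero, for the periodic algebras that we call {\it hypersurfaces}. Roughly, $A$ is a hypersurface if $A = \Gamma/(t)$ for a smooth dg algebra $\Gamma$ over $k[t]$ with smooth generic fibre $\Gamma[t^{-1}]$, where $t$ has positive even homological degree $d$ (Definition 2.1). Our main result, Theorem 5.2 with Corollary 5.3, is the following.

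\begin{quote} {\it Let $A$ be a symmetric hypersurface over an algebraically closed field of characteristic zero. In any family of symmetric algebras through $A$ in which the dimension of the semisimple quotient is constant, all members near $A$ are periodic, of period dividing $d+2$. Formal deformations of this kind lift to $\Gamma$, and they are unobstructed.} \end{quote}

In Section 6 we show that the hypothesis holds for the endomorphism algebra of any $d$-cluster tilting object in a smooth and proper $\Z/d$-graded category, for every positively graded periodic algebra, and for every periodic trivial extension. The first class contains the contraction algebras of Donovan and Wemyss \cite{DW}, for which $k[t]$-linear structures of this kind were studied by Hua and Keller \cite{HK}. The general relation between periodicity and $A_\infty$-structures is due to Jasso and Muro \cite{JM}.

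The central step is Proposition 4.1, which implies that cyclic cocycles on $A$ extend to $k[t]$-linear Hochschild cocycles on $\Gamma$. A symmetric first-order deformation is a cyclic cocycle, so it lifts to $\Gamma$. We pass to higher orders by the $T^1$-lifting method of Ran and Kawamata \cite{Kaw}. Both steps need the degeneration of the Hodge--de Rham spectral sequence for $\Gamma[t^{-1}]$. Kaledin proved degeneration for $\Z$-graded categories \cite{Kal}, but we have not found the periodic case in the literature (it is a hypothesis in \cite{Chen}, for instance), so we include a proof. It follows the arguments of \cite{AMN, Mat}, with a finite field replaced by complex $K$-theory. That $K$-theory coefficients lead to $q$-deformations and roots of unity is an idea we learned from \cite{MW}. Brav, Gao and Wang use related methods to study $\Z$-graded Calabi--Yau categories \cite{BGW}.

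We do not settle the periodicity conjecture for symmetric algebras. We do not prove that every symmetric periodic algebra is a hypersurface, and our result says nothing about a symmetric algebra that lies in no family with one.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic zero, and $A$ is a basic, indecomposable, self-injective $k$-algebra that is not simple. We write $J$ for its radical, $S = A/J$, and $L = ke_1 \times \cdots \times ke_\ell$ for the span of a complete set of primitive orthogonal idempotents. Hochschild cochains and chains are normalized relative to $L$:
$$C^i(A) = \Hom_{L^e}((A/L)^{\otimes_L i}, A), \qquad C_i(A) = A \otimes_{L^e} (A/L)^{\otimes_L i}.$$
We write $b$ and $B$ for the Hochschild and Connes differentials, and $u$ for the variable of homological degree $-2$ in negative cyclic homology $\HC^-$.

A {\it trace} is a linear form that vanishes on commutators. It is {\it symmetrizing} if the associated bilinear form is nondegenerate, and we call it {\it reduced} if it vanishes on $L$. Let $\chi_i$ be the character of the $i^{th}$ simple module. If $\omega$ is symmetrizing, then $\omega - \sum_i \omega(e_i)\chi_i$ is reduced. It is still symmetrizing, because it agrees with $\omega$ on the socle.

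We call $x \in \HH^n(A)$, $n \geq 1$, a {\it periodicity class} if the cone of $x : A \rightarrow A[n]$ is a perfect complex of bimodules. Since $A^e$ is self-injective and $A$ is an indecomposable nonprojective bimodule, this means that $x$ is represented by an isomorphism $\Omega^n_{A^e}(A) \cong A$. Multiplication by such an $x$ is bijective on $\HH^i(A)$ for $i \geq 1$ and surjective for $i = 0$.

The letter $R$ stands for $R_N = k[s]/(s^N)$ or $k[[s]]$. A {\it deformation} $A_R$ is an $R$-algebra structure on $A \otimes R$ that reduces to $A$ and leaves multiplication by $L$ unchanged. As idempotents lift, every flat deformation is isomorphic to one of this form.

Fix an even integer $d \geq 2$ and a variable $t$ of homological degree $d$, and put $K = k[t^{\pm 1}]$. A {\it thickening} of $A_R$ is a minimal $R[t]$-linear $A_\infty$-structure on $\Gamma_R = A_R[t]$ that extends the product of $A_R$ and is strictly unital over $L$. For degree reasons it has the form
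$$m = \mu_0 + t\mu_1 + t^2 \mu_2 + \cdots, \qquad [m,m] = 0,$$
where $\mu_0$ is the product and $\mu_j \in C^{jd+2}(A) \otimes R$ for $j \geq 1$. In particular $\mu_1$ is a Hochschild cocycle of $A_R$. We write $\C_R = \Gamma_R[t^{-1}]$ and omit the subscript when $R = k$. When we quote results on dg algebras, we replace these by quasi-isomorphic dg algebras.

\begin{defin} The algebra $A$ is a {\bf hypersurface} if, for some even $d \geq 2$, it has a thickening $\Gamma$ such that
\begin{enumerate}
\item the class of $\mu_1$ in $\HH^{d+2}(A)$ is a periodicity class, and
\item $\C = \Gamma[t^{-1}]$ is smooth over $K$, that is, perfect over $\C \otimes_K \C^{\op}$.
\end{enumerate}
\end{defin}

Note that $\C$ is automatically proper over $K$.

\begin{lemma} Suppose that $\Gamma$ satisfies (1). Then $S$ is a perfect $\Gamma$-module and $\Gamma$ is smooth over $k$. The thick subcategory $\T$ generated by $S$ is the kernel of the localization $\per \Gamma \rightarrow \per \C$, and $\HH_i(\T) = 0$ for $i > 0$.
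\end{lemma}

\noindent
{\it Proof.} Since $A$ is the cone of $t$ on $\Gamma$, the complex of bimodules $A \otimes^{\mathbb{L}}_\Gamma A$ has homology $A$ in degrees $0$ and $d+1$. The class joining these is the first Postnikov invariant of $\Gamma$, which is $\pm[\mu_1]$. So this complex is perfect by (1). Hence $A \otimes^{\mathbb{L}}_\Gamma S$ is perfect over $A$, and $\Ext^*_\Gamma(S,S)$ is finite-dimensional.

Now $\Gamma$ is connective and finite-dimensional in each degree. The minimal semifree resolutions of $S$ over $\Gamma$ and of $\Gamma$ over $\Gamma^e$ both have $\dim \Ext^*_\Gamma(S,S)$ generators, so both are finite. The kernel of the localization is generated by $A$ \cite{Nee}. It contains $S$, and $A$ lies in $\T$, so it equals $\T$.

Finally, $\T = \per E$ for $E = \RHom_\Gamma(S,S)$. We have $H^0(E) = L$ and $H^{i}(E) = 0$ for $i<0$. The Hochschild complex of a minimal model of $E$, normalized relative to $L$, therefore vanishes in positive homological degrees. $\Box$ \\

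We attach four complexes to a thickening over $R = R_N$. The first is the Hochschild complex of $\C_R$ over $R \otimes K$,
$$X_R = C_*(A) \otimes R \otimes K,$$
with the differential determined by $m$ and with Connes' operator $B$. The second is its quotient $\bar{X}_R = X_R/(L \otimes R \otimes K)$. The other two are
$$V_R^i = \prod_{j \geq 0} t^j\, C^{i+jd}(A) \otimes R, \qquad W_R^i = \prod_{j \geq 0} t^j\, C_{i+jd}(A)^* \otimes R.$$
Here $V_R$ is the $R[t]$-linear Hochschild cochain complex of $\Gamma_R$, with differential $[m,-]$. The complex $W_R$ is a subcomplex of the degreewise $R$-dual $X_R^*$, which is given by the same formula with $j \in \Z$. We write $\Psi = \sum t^j \Psi_j$ for their elements. Observe that
\begin{equation} W_R^i = (X_R^*)^i \ \mbox{ for } i < d, \qquad (X_R^*)^2 = W^2_R \oplus t^{-1} C_0(A)^* \otimes R \ \mbox{ if } d = 2. \end{equation}
Since $R$ is self-injective, $H^i(X_R^*) = \Hom_R(H_i(X_R), R)$.

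A {\it trace on $\Gamma_R$} is a cocycle $\tau \in W_R^0$. Its constant term $\tau_0$ is a trace on $A_R$, and we call $\tau$ reduced or symmetrizing if $\tau_0$ is. Contraction of chains with cochains \cite{Get} gives a map of complexes
\begin{equation} V_R \rightarrow W_R, \qquad f \mapsto \tau \circ \iota_f . \end{equation}
Modulo $t$, and up to sign, it sends $f$ to the form $a_0 \otimes \cdots \otimes a_i \mapsto \tau_0(a_0 f(a_1, \ldots, a_i))$. Both complexes are $t$-adically complete, so (2) is an isomorphism when $\tau$ is symmetrizing.

\section{Degeneration for periodic categories}

Let $X$ be a mixed complex over the graded field $K$ with finite-dimensional homology. By homological perturbation, $(X[[u]], b + uB)$ is homotopy equivalent to $H(X)[[u]]$ with a differential divisible by $u$. We call $X$ {\it degenerate} if this differential is zero. Equivalently, the homology of $X((u))$ has the same dimension as that of $X$. In this case every homology class of $X$ lifts to negative cyclic homology.

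\begin{therm} Let $\C$ be a smooth and proper dg algebra over $K$, with a map $L \otimes K \rightarrow \C$. Then the Hochschild complex of $\C$ over $K$ is degenerate, and so is the cone of the map to it from the Hochschild complex of $L \otimes K$.
\end{therm}

\noindent
{\it Proof.} We use two known facts.
\begin{itemize}
\item[(a)] A smooth and proper category over a filtered colimit of $\mathbb{E}_\infty$-rings descends to one of these rings, together with any finite list of its objects \cite{Toe}, \cite[Section 2]{Mat}.
\item[(b)] $\THH$ is a symmetric monoidal functor on small stable $\infty$-categories, and the cyclotomic Frobenius $\THH \rightarrow \THH^{tC_p}$ is a lax symmetric monoidal transformation \cite{NS, AMN}.
\end{itemize}
We regard the map from $L \otimes K$ as a list of $\ell$ perfect modules. The argument is the same for both complexes in the statement, and we write $X$ for either.

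Adjoining a root of $t$, we may assume that $K = k[\beta^{\pm 1}]$ with $\beta$ of degree $2$. By (a), the data are defined over a finitely generated $\Q$-subalgebra of $k$. After localizing it, the homology of $X$ is free. If the transferred differential is nonzero, then it is nonzero at some closed point. So we may take $k$ to be a number field, and then $k = \Q$ by restricting scalars.

As an $\mathbb{E}_\infty$-ring, $\Q[\beta^{\pm 1}]$ is $\KU \otimes \Q$. By (a) again, the data descend to a smooth and proper category over $\Lambda = \KU[1/M]$ for some integer $M$. Forming $\THH(-/\Lambda)$, and the cofibre in the second case, we get a perfect $\Lambda$-module $Y$ with a circle action such that $Y \otimes \Q = X$. Let $r = \dim_K H(X)$, and let $\rho$ be the dimension of the homology of $X((u))$. We show that $r = \rho$ by computing $Y^{tC_p}$ in two ways, for a large prime $p$.

We have $\pi_* \Lambda^{hS^1} = O[\beta^{\pm 1}]$, where $O = \Z[1/M][[h]]$, $h = q-1$, and $q$ is the standard character of the circle. For any perfect $\Lambda$-module $Z$ with a circle action, $Z^{hS^1}$ is $h$-complete and $Z^{hS^1}/h \simeq Z$. Its homotopy is therefore finitely generated, and it is perfect because $O$ is regular of finite dimension. Reducing modulo $h$ shows that $Z \mapsto Z^{hS^1}$ is symmetric monoidal on such modules and commutes with base change to $\Lambda \otimes \Q$. The Gysin sequence gives $Z^{hC_p} \simeq Z^{hS^1}/(q^p-1)$, and $Z^{tC_p}$ is obtained from this by inverting $h$. Thus, putting $F = \Lambda^{tC_p}$ for $p \nmid M$, we have
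\begin{equation} Z^{tC_p} \simeq Z^{hS^1} \otimes_{\Lambda^{hS^1}} F, \qquad \pi_* F = \Q_p(\zeta_p)[\beta^{\pm 1}], \end{equation}
where $q$ maps to a primitive $p^{th}$ root of unity $\zeta_p$.

Choose $0 \neq g \in O$ such that $\pi_* Y^{hS^1}[g^{-1}]$ is free. Base change to $\Q((h))$ shows that its rank is $\rho$. Write $g = h^a(c + hg_1)$ with $0 \neq c \in \Z[1/M]$. For all large $p$ the element $c$ is a $p$-adic unit, and then $g$ has nonzero image in $\Q_p(\zeta_p)$. By (3), $Y^{tC_p}$ has rank $\rho$ over $F$.

For the second computation, let $\D$ be any smooth and proper $\Lambda$-linear category, and consider the composite
$$\THH(\D) \rightarrow \THH(\D)^{tC_p} \rightarrow \THH(\D/\Lambda)^{tC_p}.$$
For $\D = \per \Lambda$ this is a map of $\mathbb{E}_\infty$-rings $\psi : \THH(\Lambda) \rightarrow F$. By (b), we obtain a symmetric monoidal transformation
\begin{equation} \THH(\D) \otimes_{\THH(\Lambda), \psi} F \longrightarrow \THH(\D/\Lambda)^{tC_p}. \end{equation}
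Both sides are symmetric monoidal functors of $\D$, the right side by (3). Every smooth and proper category is dualizable, so (4) is an equivalence.

Since $F$ is rational, $\psi$ factors through $\THH(\Lambda) \otimes \Q$. This is the free $\mathbb{E}_\infty$-algebra over $\Q$ on an invertible class $\beta$ of degree $2$ and a class $d\beta$ of degree $3$. As $\pi_3 F = 0$, the map $\psi$ factors further, up to homotopy, through the augmentation $\THH(\Lambda) \otimes \Q \rightarrow \Q[\beta^{\pm 1}]$. The left side of (4) is therefore a base change of $\THH(\D/\Lambda) \otimes \Q$ along a map $\Q[\beta^{\pm 1}] \rightarrow F$, naturally in $\D$. By naturality the same holds for the cofibre. Hence $Y^{tC_p}$ has rank $r$ over $F$, and $r = \rho$. $\Box$ \\

From now until the end of Section 5, $A$ is a hypersurface and $\Gamma$ is a fixed thickening as in Definition 2.1.

\begin{propos} Let $\Gamma_R$ be a thickening over $R = R_N$ that reduces to $\Gamma$. Then the homology groups of $X_R$ and $\bar{X}_R$ are free $R$-modules of finite rank, and their formation commutes with the reductions $R_N \rightarrow R_{N'}$.
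\end{propos}

\noindent
{\it Proof.} Getzler's Cartan homotopy formula \cite{Get}, applied to the cochain $\partial_s m$, gives a chain map
$$\nabla = \partial_s + u^{-1} I : X_{R_N}((u)) \longrightarrow X_{R_{N-1}}((u))$$
with $I$ linear over $R$. The operator $I$ kills the chains $e_i$, so $\nabla$ is also defined on $\bar{X}_R$.

Let $H$ be the homology of $X_k$ or $\bar{X}_k$, as the case may be. Perturbation in $s$ and $u$ gives a deformation retraction of the negative cyclic complex over $R$ onto $(H \otimes R[[u]], \delta)$. By Theorem 3.1, $\delta \equiv 0$ modulo $s$. The transferred connection has the form $\partial_s + I'$ with $I'$ linear over $R$. It is a chain map, so
$$\partial_s \delta + [I', \delta] \equiv 0 \pmod{s^{N-1}}.$$
Suppose that $\delta \equiv s^i \delta_i$ modulo $s^{i+1}$, where $1 \leq i \leq N-1$. The coefficient of $s^{i-1}$ in this congruence is $i\delta_i$, so $\delta_i = 0$. By induction $\delta = 0$. Setting $u = 0$, we see that the Hochschild complex is homotopy equivalent to $H \otimes R$ with zero differential, compatibly with reduction. $\Box$

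\section{Extending cyclic cocycles}

In this section $\HH_*(\Gamma)$ and $\HH_*(\C)$ are taken over $k$, whereas $H_*(X)$ is the Hochschild homology of $\C$ over $K$. Collecting the powers of $t$ gives a map $\HH_*(\Gamma) \rightarrow H_*(X)$.

\begin{propos} Let $\alpha \in \HH_i(\Gamma)$ map to zero in $H_i(X)$. If $i > 0$, then $\alpha$ maps to zero in $\HC_i(\Gamma)$. If $i = 0$, then $\alpha$ lies in the image of $L$.
\end{propos}

\noindent
{\it Proof.} Write $C(-)$ for the mixed complex over $k$. We use two triangles of mixed complexes,
$$C(\T) \rightarrow C(\Gamma) \rightarrow C(\C) \rightarrow \qquad \mbox{and} \qquad X[1] \rightarrow C(\C) \rightarrow X \rightarrow .$$
The first comes from Lemma 2.2 and Keller's localization theorem \cite{Kel}. For the second, $C(\C)$ is a module over the mixed commutative algebra $C(K) \simeq K \oplus K\,dt$, and $X = C(\C) \otimes_{C(K)} K$. We tensor $C(\C)$ with the sequence $K\,dt/t \rightarrow C(K) \rightarrow K$.

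We first show that $\alpha$ lifts to $\HC^-_i(\Gamma)$. Its image $\alpha' \in \HH_i(\C)$ comes from $H_{i-1}(X)$ by the second triangle. Since $X$ is degenerate, $\alpha'$ lifts to a class $\gamma \in \HC^-_i(\C)$.

By Lemma 2.2, $\HH_j(\T)$ vanishes for $j > 0$, and hence so does $\HC^-_j(\T)$. The exact sequence
$$\HC^-_{j+2}(\T) \rightarrow \HC^-_j(\T) \rightarrow \HH_j(\T) \rightarrow \HC^-_{j+1}(\T)$$
shows that the middle map is injective for $j \geq -1$ and surjective for $j \geq 0$. The boundary of $\gamma$ in $\HC^-_{i-1}(\T)$ maps to the boundary of $\alpha'$ in $\HH_{i-1}(\T)$, which is zero. So the boundary of $\gamma$ is zero, and $\gamma$ comes from $\HC^-_i(\Gamma)$. The Hochschild class of such a preimage differs from $\alpha$ by a class from $\HH_i(\T)$, and that class lifts to $\HC^-_i(\T)$. Hence $\alpha$ lifts to some $\tilde{\alpha} \in \HC^-_i(\Gamma)$.

Goodwillie's theorem \cite{Goo} says that in characteristic zero the periodic cyclic homology of a connective dg algebra depends only on its zeroth homology, and is unchanged by factoring out a nilpotent ideal. So $\Gamma \rightarrow A \rightarrow L$ induces an isomorphism $\HP_*(\Gamma) \cong \HP_*(L)$.

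If $i > 0$, then $\HC^-_i(L) = 0$, so $\tilde{\alpha}$ vanishes in $\HP_i(\Gamma)$. It therefore comes from $\HC_{i-1}(\Gamma)$. Thus $\alpha$ is in the image of $B$, and it vanishes in $\HC_i(\Gamma)$. If $i = 0$, then $\HC^-_0(\Gamma) \cong \HP_0(\Gamma)$ because $\Gamma$ is connective, and this group is spanned by the Chern characters of the $e_j$. $\Box$ \\

\begin{coro} \begin{enumerate}
\item The map $A/([A,A] + L) \rightarrow H_0(\bar{X})$ is injective.
\item Every reduced trace on $A$ is the constant term of a trace on $\Gamma$.
\item Let $\psi \in C_2(A)^*$ be a Hochschild cocycle such that $\psi \circ B$ is a coboundary. Then $\psi$ is the constant term of a cocycle in $W^2$.
\end{enumerate}
\end{coro}

\noindent
{\it Proof.} We have $\HH_0(\Gamma) = A/[A,A]$. Since $L \otimes K$ lies in even degrees, $H_0(\bar{X})$ is the quotient of $H_0(X)$ by the image of $L$. So (1) is the case $i = 0$ of the proposition. Part (2) follows from (1) by extending a linear form, as $W^0 = (X^*)^0$.

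For (3), the hypothesis says that $\psi$ is the top component of a cyclic $2$-cocycle. Its pull-back to $\HH_2(\Gamma)$ therefore factors through $\HC_2(\Gamma)$. By the proposition it is also the pull-back of a linear form on $H_2(X)$, which we represent by a cocycle $\Psi \in (X^*)^2$.

If $d = 2$, then $\Psi_{-1}(a)$ is the value of $\Psi$ on the $2$-cycle $ta$ of $\Gamma$. This cycle maps to zero in $A$, so $\Psi_{-1} = 0$. Thus $\Psi \in W^2$ for every $d$. It follows that $\Psi_0$ is a cocycle on $A$, and that $\Psi_0$ and $\psi$ have the same pull-back to $\HH_2(\Gamma)$.

The kernel of the surjection $C(\Gamma) \rightarrow C(A)$ lies in degrees at least $2$, so $\HH_2(\Gamma) \rightarrow \HH_2(A)$ is onto. Hence $\Psi_0$ and $\psi$ are cohomologous. Changing $\Psi$ by a coboundary, we get $\Psi_0 = \psi$. $\Box$

\section{Lifting deformations}

We now assume in addition that $A$ is symmetric. All thickenings in this section reduce to $\Gamma$ modulo $s$.

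\begin{lemma} Let $\Gamma_R$ be a thickening over $R = R_N$.
\begin{enumerate}
\item For $N' \leq N$, every reduced trace on $\Gamma_{R_{N'}}$ lifts to a reduced trace on $\Gamma_R$.
\item $\Gamma_R$ extends to a thickening of some deformation of $A$ over $R_{N+1}$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} The reduced traces are the $0$-cocycles of $\bar{X}_R^*$, and this complex has no nonzero cochains lost under (1) in degree $0$. By Proposition 3.2 their cohomology classes lift. Coboundaries also lift, because reduction is surjective on cochains. This proves (1).

For (2), we claim that $H^2(V_{R_N}) \rightarrow H^2(V_{R_{N-1}})$ is onto. By Corollary 4.2(2) and part (1), $\Gamma_R$ has a symmetrizing trace. Using the isomorphism $V_R \cong W_R$ that it defines, we may replace $V$ by $W$. The description of $W_R$ in Section 2 gives $H^2(W_R) = \Hom_R(Q_R, R)$, where
$$Q_R = \left\{ \begin{array}{ll} H_2(X_R), & \mbox{if } d > 2, \\ H_2(X_R)/t\,\HH_0(A_R), & \mbox{if } d = 2. \end{array} \right.$$
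It suffices to show that $Q_R$ is free and commutes with reduction. For $d > 2$ this is Proposition 3.2. For $d = 2$, division by $t$ identifies $Q_R$ with the cokernel of
$$A_R/([A_R, A_R] + L \otimes R) \longrightarrow H_0(\bar{X}_R).$$
Both modules commute with reduction, the target is free, and the map is injective modulo $s$ by Corollary 4.2(1). By Nakayama's lemma it is a split monomorphism. So its cokernel is free, and the claim follows.

Choose any lift $\tilde{m}$ of $m$ to $R_{N+1}$, and write $\frac{1}{2}[\tilde{m}, \tilde{m}] = s^N o$ with $o \in V_k^3$. Differentiating gives
$$[m, \partial_s \tilde{m}] = N s^{N-1} o \quad \mbox{in } V_{R_N}.$$
Thus $\partial_s \tilde{m}$ is a cocycle modulo $s^{N-1}$. By the claim, it agrees modulo $s^{N-1}$ with a cocycle of $V_{R_N}$. If the difference is $s^{N-1} c$, then $No$ is the coboundary of $c$ in $V_k$. So $\tilde{m} - s^N c/N$ is the required extension. $\Box$ \\

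\begin{therm} Let $A$ be a symmetric hypersurface with thickening $\Gamma$, and let $A_R$ be a deformation of $A$ over $R = R_N$ or $k[[s]]$.
\begin{enumerate}
\item $A_R$ has a thickening that reduces to $\Gamma$ if and only if it has a reduced symmetrizing trace. In this case the periodicity class of $A$ lifts to $\HH^{d+2}(A_R/R)$.
\item Every deformation over $R_N$ with a reduced symmetrizing trace extends, together with this trace, to $k[[s]]$.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} If a thickening exists, then $\mu_1$ lifts the periodicity class. By Corollary 4.2(2) and Lemma 5.1(1), the thickening has a reduced symmetrizing trace, and hence so does $A_R$.

Conversely, let $\omega_R$ be a reduced symmetrizing trace on $A_R$, and let $\omega$ be its reduction modulo $s$. We construct by induction on $n$ a thickening $m$ and a trace $\tau$ over $R_n$ whose constant terms are the given product and $\omega_R$. For $n = 1$ this is Corollary 4.2(2).

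Given $(m, \tau)$ over $R_n$, extend it by Lemma 5.1 to a pair $(m', \tau')$ over $R_{n+1}$ with $\tau'$ reduced. The constant terms of $m'$ and $\tau'$ exceed the given product and trace by $s^n \eta$ and $s^n \theta$. Here $\eta$ is a Hochschild $2$-cocycle of $A$, and $\theta$ is a linear form that vanishes on $L$ and satisfies
\begin{equation} \omega(\eta(a, a') - \eta(a', a)) + \theta(aa' - a'a) = 0. \end{equation}
Put $\psi(a_0, a_1, a_2) = \omega(a_0 \eta(a_1, a_2))$. Then (5) says that $\psi \circ B$ is a coboundary. By Corollary 4.2(3) and the isomorphism $V_k \cong W_k$, there is a cocycle $\xi \in V_k^2$ with constant term $\eta$.

Let $(\bar{m}, \bar{\tau})$ be the reduction of $(m, \tau)$ modulo $s$. Then $\bar{m} + s\xi$ is a thickening over $R_2$, and by Lemma 5.1(1) it has a reduced trace $\bar{\tau} + s\vartheta$. The form $\vartheta_0$ also satisfies (5), so $\theta - \vartheta_0$ is a reduced trace on $A$. By Corollary 4.2(2) we may add a trace on $\Gamma$ to $\vartheta$ and so assume that $\vartheta_0 = \theta$. Now
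$$(m' - s^n \xi, \ \tau' - s^n \vartheta)$$
is a thickening with a trace over $R_{n+1}$. It extends $(m, \tau)$ and has the required constant terms. This proves (1); for $R = k[[s]]$ we pass to the limit.

For (2), lift the deformation and its trace to a pair $(m, \tau)$ as above, extend this pair repeatedly by Lemma 5.1, and take constant terms. $\Box$ \\

By a {\it family of symmetric algebras} over a variety $U$ we mean a sheaf $\mathcal{A}$ of $\mathcal{O}_U$-algebras, locally free of finite rank, with a trace $\mathcal{A} \rightarrow \mathcal{O}_U$ that is symmetrizing on each fibre $A_z$.

\begin{coro} Let $\mathcal{A}$ be a family of symmetric algebras over $U$ such that $\dim_k A_z/J(A_z)$ is constant. If one fibre $A = A_{z_0}$ is a hypersurface, then all fibres in an open neighbourhood of $z_0$ are periodic, of period dividing $d+2$.
\end{coro}

\noindent
{\it Proof.} Put $n = d+2$, and form syzygies of $\mathcal{A}$ using the bar resolution. An $n$-cocycle on a fibre defines by push-out an extension of bimodules
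$$0 \rightarrow A_z \rightarrow Z \rightarrow \Omega^{n-1}(A_z) \rightarrow 0.$$
Its class has perfect cone exactly when $Z$ is projective, and this is an open condition on the pair consisting of $z$ and the cocycle. By Chevalley's theorem, the set $P$ of points $z$ admitting such a class is constructible.

The dimensions of the indecomposable projective modules are locally constant, so the fibres near $z_0$ have no simple block. Those lying in $P$ therefore satisfy $\Omega^n_{A_z^e}(A_z) \cong A_z$ for the minimal resolution. A constructible set is a neighbourhood of $z_0$ if it contains almost all points of every irreducible curve through $z_0$. So we may assume that $U$ is a smooth curve.

Let $A_R$ be the completion of $\mathcal{A}$ at $z_0$, where $R = k[[s]]$. The radical of its generic fibre has codimension $\ell$. Intersecting this radical with $A_R$ gives a nilpotent ideal with quotient $L \otimes R$. Thus the characters $\chi_i$ lift to $A_R$, and we can make the trace reduced as in Section 2.

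By Theorem 5.2 the periodicity class of $A$ lifts to $A_R$. Hochschild cohomology of $\mathcal{A}$ is coherent in each degree and commutes with completion, so this class also lifts to a neighbourhood of $z_0$. By the openness noted above, $P$ contains a neighbourhood of $z_0$. $\Box$

\section{Graded algebras and cluster tilting objects}

We finish by verifying Definition 2.1 for two large classes of algebras. The first needs no grading on $A$.

\begin{propos} Let $\D$ be a smooth and proper $K$-linear dg category, pretriangulated and idempotent complete. Let $T$ be a basic $d$-cluster tilting object of $H^0(\D)$ such that $A = \End(T)$ is indecomposable and not simple. Then $A$ is a hypersurface.
\end{propos}

\noindent
{\it Proof.} Since $t$ is central and invertible and $\Ext^i(T,T) = 0$ for $0 < i < d$, we have $\Ext^*(T,T) = A[t^{\pm 1}]$. A $K$-linear minimal model of the derived endomorphism algebra of $T$ involves only non-negative powers of $t$, for degree reasons. It is therefore of the form $\Gamma[t^{-1}]$ for a thickening $\Gamma$. It is smooth over $K$ because $T$ generates $\D$.

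The object $T$ is $d\Z$-cluster tilting, as $T[d] \cong T$. For such an object, Jasso and Muro prove that $A$ is self-injective and that the restricted universal Massey product is a unit in Hochschild--Tate cohomology \cite{JM}. This product is the class of $\mu_1$, which is therefore a periodicity class. $\Box$ \\

For example, the matrix factorizations of an isolated hypersurface singularity form a smooth and proper $\Z/2$-graded category \cite{Dyc}. In odd dimension, the endomorphism algebras of its cluster tilting objects are symmetric \cite{BIKR}. The contraction algebras of smooth threefold flops arise in this way, and Theorem 5.2 applies to them whether or not the singularity is quasi-homogeneous.

\begin{propos} Let $A$ be $\Z$-graded, with $L$ in degree $0$, and suppose that $A$ has a homogeneous periodicity class of nonzero weight. Then $A$ is a hypersurface.
\end{propos}

\noindent
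{\it Proof.} Replacing the class by a power, we may assume that it is $x \in \HH^{d+2}(A)$ with $d \geq 2$ even. Let $-w \neq 0$ be its weight, and let $E \in \HH^1(A)$ be the Euler derivation, so that $[x, E] = \pm wx$. All classes and cochains below are chosen homogeneous.

We first arrange that $y = [x,x]$ vanishes. Write $y = xy_1$, where $y_1$ has odd degree, so that $y_1^2 = 0$. The Jacobi identity gives
$$0 = [x,y] = yy_1 + x[x,y_1] = x[x, y_1].$$
Hence $[x, y_1] = 0$, and $[x, Ey_1] = \pm wy$. Write $Ey_1 = xz$ with $z$ central of weight $0$. The element $z$ is not a unit, since $(xz)^2 = 0$, so it is nilpotent. Moreover $xyz = xy_1Ey_1 = 0$, so $yz = 0$. It follows that $x[x,z] = \pm wy$ and
$$[xz, xz] = z^2 y + 2zx[x,z] = 0.$$
For a scalar $c$, the periodicity class $x' = x(1 + cz)$ thus has $[x', x'] = (1 \pm 2cw)y$. We choose $c$ to make this zero, and rename $x'$ as $x$.

Let $\mu_1$ represent $x$. As $[x,x] = 0$, we can find $\mu_2$ solving $[m,m] = 0$ modulo $t^3$. Suppose that $\mu_1, \ldots, \mu_{r-1}$ solve it modulo $t^r$, where $r \geq 3$, and let $o \in \HH^{rd+3}(A)$ be the next obstruction. The coefficient of $t^{r+1}$ in the identity $[m, [m,m]] = 0$ shows that $[x, o] = 0$. Writing $o = xo_1$, we get $[x, o_1] = 0$, and hence
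$$[x, Eo_1] = \pm wo.$$
Adding to $\mu_{r-1}$ a cocycle that represents a suitable multiple of $Eo_1$ therefore removes the obstruction. By induction we obtain a thickening $\Gamma$, which is homogeneous when $t$ is given weight $w$.

By Lemma 2.2, $\Gamma$ is smooth over $k$, and so is its localization $\C$. Inducing the diagonal bimodule from $\C \otimes_k \C^{\op}$ to $\C \otimes_K \C^{\op}$ gives a perfect bimodule. It is an extension of $\C$ by a shift of $\C$, classified by the Kodaira--Spencer cocycle $\partial_t m$. Homogeneity gives $[E, m] = \pm wt\, \partial_t m$, so this cocycle is a coboundary once $t$ is inverted. Thus $\C$ is a summand of a perfect bimodule, and it is smooth over $K$. $\Box$ \\

If a graded algebra $A$ is periodic, then the indecomposable graded bimodules $\Omega^n_{A^e}(A)$ and $A$ are isomorphic up to a shift of the grading, for some $n$. This shift is nonzero when $A$ is positively graded with $A_0 = L$, since the syzygies are then generated in positive degrees.

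The shift is also nonzero for a periodic trivial extension of an algebra $\Lambda$, graded with $\Lambda$ in degree $0$ and its dual in degree $1$. Indeed, $\Lambda$ then has finite global dimension \cite{CDIM}, so the graded stable category is the bounded derived category of $\Lambda$, in which no nonzero object is isomorphic to a proper shift of itself. All of these algebras are therefore hypersurfaces.

As an application, periodicity passes from the associated graded algebra of a symmetric algebra to the algebra itself.

\begin{coro} Let $A$ be a symmetric algebra, and let $\gr A$ be the graded algebra associated to its radical filtration. If $\gr A$ is periodic and its socle lies in a single degree, then $A$ is periodic.
\end{coro}

\noindent
{\it Proof.} Let $c$ be the degree of the socle, and let $\omega$ be a symmetrizing trace on $A$. Choose an $L^e$-linear splitting $A = \bigoplus_i A_i$ of the radical filtration. For $a \in A_i$ and $a' \in A_j$, put
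$$a *_s a' = \sum_r s^{r-i-j} (aa')_r, \qquad \omega_s(a) = s^{c-i}\omega(a).$$
This defines a family of algebras with a trace over the affine line. Its fibres at $s \neq 0$ are isomorphic to $A$, and its fibre at $0$ is $\gr A$.

The ideal $J^c$ has dimension $\ell$, so it is the socle of $A$. Hence $\omega_0$ is nonzero on each minimal one-sided ideal of $\gr A$, and it is symmetrizing. By Proposition 6.2, $\gr A$ is a hypersurface. Corollary 5.3 now shows that some fibre with $s \neq 0$ is periodic. $\Box$ \\

Two questions separate these results from the periodicity conjecture for symmetric algebras in characteristic zero. One is whether every symmetric periodic algebra is a hypersurface. The other is whether there are symmetric algebras with periodic simple modules that lie outside the neighbourhoods given by Corollary 5.3. For such algebras the present method gives no information.

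\end{document}
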